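\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\wtw}{\mathsf{wtw}}
\newcommand{\flow}{\mathsf{flow}}
\newcommand{\patch}{\mathsf{patch}}
\newcommand{\Ocal}{\mathcal{O}}

\title{Certifying Weighted Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{weighted treewidth} $\wtw(G)$ of a vertex-weighted graph $G$ is the least possible weight of a heaviest bag in a tree decomposition of $G$. Marx, Pilipczuk, and W\k{e}grzycki asked for a compact and efficiently verifiable obstruction that determines the weighted treewidth of a graph on a surface up to a factor independent of the genus. We give such an obstruction, for every proper minor-closed class and with no additive error. A \emph{patchwork} is a distribution of mass on the vertices, divided into a few well-connected parts called patches, and its \emph{order} is its total mass. In any graph, a patchwork of order $k$ forces $\wtw(G)\geq k/4$. We prove that every $K_h$-minor-free weighted graph $G$ has a patchwork of order $\wtw(G)/5$ with $h^{\Ocal(1)}$ patches, and that $\Omega(h^2)$ patches may be needed. For fixed $h$, such a patchwork has polynomial size and can be checked in polynomial time. The proof is constructive and yields a $20$-approximation of weighted treewidth on every proper minor-closed class.
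\end{abstract}

\noindent\textbf{Keywords:} Weighted treewidth, Graph minors, Obstructions, Multicommodity flows, Well-linked sets.

\tableofcontents

\section{Introduction}

A \emph{weighted graph} is a finite non-empty graph $G$ with a positive integer weight $w(v)$ on each vertex. We denote the largest weight by $w_{\max}$. Let $\mathsf p$ and $\mathsf q$ be two parameters of weighted graphs embedded in a surface $\Sigma$. Following \cite{MPW}, we call them \emph{strongly linearly related} if
\[
\mathsf p(G)/c-d_\Sigma\, w_{\max}\ \leq\ \mathsf q(G)\ \leq\ c\cdot\mathsf p(G)+d_\Sigma\, w_{\max}
\]
for all such graphs $G$, where $d_\Sigma$ may depend on $\Sigma$ but $c$ is an absolute constant.

A tree decomposition is a short proof that treewidth is small. Short proofs that it is large are harder to obtain. Brambles characterize treewidth exactly, by a theorem of Seymour and Thomas \cite{ST}, but Grohe and Marx \cite{GM} showed that brambles of nearly optimal order may need exponentially many sets. The grid minors of Robertson and Seymour \cite{RS5} are easy to check, but in general graphs they determine treewidth only up to a polynomial.

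\subsection{Obstructions in graphs excluding a minor}

Demaine and Hajiaghayi \cite{DH} proved that, in an $H$-minor-free graph, the side length of the largest grid minor is within a factor $c_H$ of the treewidth. Feige, Hajiaghayi, and Lee \cite{FHL} obtained a comparable statement for multicommodity flows. Gorsky, Stamoulis, Thilikos, and Wiederrecht \cite{GSTW} gave an approximation of treewidth whose multiplicative error is governed by the surfaces in which $H$ embeds. In each case, the factor grows with $H$.

Marx, Pilipczuk, and W\k{e}grzycki \cite{MPW} recently developed this theory for weighted graphs. For every fixed $H$, they compute in polynomial time a tree decomposition of an $H$-minor-free graph $G$ of weighted width at most $10^{21}\cdot\wtw(G)+d_H w_{\max}$. They also introduce an obstruction of polynomial size, the \emph{cobweb}, which determines $\wtw(G)$ up to a factor depending on $H$. For cobwebs, they prove that this factor has to grow with the genus. They leave the following question open \cite[Section~1.2]{MPW}.
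\begin{equation}\label{question}
\begin{minipage}{0.85\textwidth}
\textsl{For weighted graphs on surfaces, is there a compact obstruction, verifiable in polynomial time, whose order is strongly linearly related to the weighted treewidth?}
\end{minipage}
\end{equation}
We answer \eqref{question} positively, taking ``compact'' to mean of polynomial size for each fixed surface. The answer needs no additive term and applies to all graphs excluding a fixed minor.

\subsection{A framework based on flows}\label{sec:framework}

\paragraph{Weighted treewidth.}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry subsets of $V(G)$, called \emph{bags}. The bags containing any given vertex must form a non-empty subtree, and the ends of each edge must share a bag. The \emph{weighted width} is the largest total weight of a bag, and $\wtw(G)$ is the minimum weighted width over all tree decompositions of $G$. With unit weights, this is the treewidth plus one.

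\paragraph{Measures and flows.}
A \emph{measure} on $G$ is a function $\mu\colon V(G)\to\mathbb Q_{\geq0}$. We write $\mu(X)=\sum_{v\in X}\mu(v)$ and call $|\mu|=\mu(V(G))$ the \emph{mass} of $\mu$. The measure $\mu|_X$ agrees with $\mu$ on $X$ and vanishes elsewhere. Measures are compared pointwise, and $w$ is itself a measure.

A \emph{flow} assigns non-negative rational values to paths of $G$. Each path has a first and a last vertex, and paths with a single vertex are allowed. The \emph{value} of a flow is the sum of these numbers. The \emph{load} of $v$ is the total value of the paths that contain $v$, possibly as an end. A flow has \emph{congestion at most $\sigma$} if every vertex $v$ has load at most $\sigma w(v)$. We use two kinds of flows.
\begin{itemize}
\item A \emph{$(\mu,\zeta)$-flow} is a flow of congestion at most $1$ in which, for every $v$, the paths starting at $v$ have total value at most $\mu(v)$ and those ending at $v$ have total value at most $\zeta(v)$. The largest value of such a flow is denoted by $\flow(\mu,\zeta)$.
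\item A flow \emph{mixes} $\mu$ if it sends $\mu(u)\mu(v)/|\mu|$ units from $u$ to $v$ for every ordered pair of distinct vertices $u,v$. A measure supported on at most one vertex is mixed by the empty flow.
\end{itemize}

\subsection{Main results}

\paragraph{Patchworks.}
Let $\nu_1,\dots,\nu_m$ be measures on $G$. We write $[m]=\{1,\dots,m\}$, and $\nu_I=\sum_{i\in I}\nu_i$ for $I\subseteq[m]$. These measures form a \emph{patchwork of order $k>0$}, and are called its \emph{patches}, if the following hold.
\begin{itemize}
\item[(P1)] $\nu_{[m]}\leq w$, $|\nu_{[m]}|=k$, and $|\nu_i|\leq k/2$ for every $i$.
\item[(P2)] There are flows $F_1,\dots,F_m$ such that $F_i$ mixes $\nu_i$ and $F_1+\dots+F_m$ has congestion at most $1/6$.
\item[(P3)] $\flow(\nu_I,\nu_J)=\min\{|\nu_I|,|\nu_J|\}$ for every partition $(I,J)$ of $[m]$.
\end{itemize}
By (P2), a light separator can tear only a little mass away from the patches, so each patch behaves almost like a single vertex. By (P3), these $m$ ``vertices'' are hard to separate from each other.

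A patchwork is described by $m\cdot|V(G)|$ rational numbers. Condition (P2) is one multicommodity flow problem, and (P3) amounts to $2^m$ maximum flow computations. Hence a patchwork is checked in time $2^m$ times a polynomial. The difficulty is to keep $m$ bounded.

\paragraph{Our results.}
In the statements below, $N$ denotes the encoding length of the input.

\begin{theorem}[Upper bound]\label{thm:upper}
There is an algorithm that, given $h\geq3$, a $K_h$-minor-free weighted graph $G$, and a rational $k>0$, outputs in time $2^{h^{\Ocal(1)}}N^{\Ocal(1)}$ either
\begin{itemize}
\item a tree decomposition of $G$ of weighted width less than $5k$, or
\item a patchwork of order $k$ in $G$, with $h^{\Ocal(1)}$ patches and encoding length $(hN)^{\Ocal(1)}$.
\end{itemize}
In particular, $G$ has a patchwork of order $\wtw(G)/5$ with $h^{\Ocal(1)}$ patches.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
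Every weighted graph $G$ with a patchwork of order $k$ satisfies $\wtw(G)\geq k/4$.
\end{theorem}

Theorem~\ref{thm:lower} holds for all graphs, so the verifier needs neither an embedding nor a promise that a minor is excluded. Let $\patch_m(G)$ be the supremum of the orders of the patchworks in $G$ with at most $m$ patches. A graph of Euler genus $g$ excludes $K_h$ as a minor for some $h=\Ocal(\sqrt g+1)$. Hence, for some $m=(g+2)^{\Ocal(1)}$, all weighted graphs of Euler genus at most $g$ satisfy
\[
\patch_m(G)/4\ \leq\ \wtw(G)\ \leq\ 5\cdot\patch_m(G).
\]
This answers \eqref{question} with $c=5$ and $d_\Sigma=0$. The two theorems also improve the approximation of \cite{MPW}, by lowering the factor and removing the additive term.

\begin{theorem}\label{thm:approx}
Given a $K_h$-minor-free weighted graph $G$, one can compute a tree decomposition of weighted width at most $20\cdot\wtw(G)$ in time $2^{h^{\Ocal(1)}}N^{\Ocal(1)}$.
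\end{theorem}

The number of patches in Theorem~\ref{thm:upper} cannot be made subquadratic in $h$, even if $5$ is replaced by a larger constant (Theorem~\ref{thm:number}).

\subsection{Overview of the proof}

\paragraph{Trading size for congestion.}
In the $(n\times n)$-grid with unit weights, a mass $\sigma r$ spread evenly over an $(r\times r)$-subgrid can be mixed inside that subgrid with congestion $\Ocal(\sigma)$. Tiling the grid with such subgrids gives total mass about $\sigma n^2/r$. So, however small $\sigma$ is, a mass of $n$ fits into a number of patches that depends only on $\sigma$. Lemma~\ref{lem:patches} provides a similar trade-off in every graph that excludes a minor. The role of the grid is played by a random path that visits each vertex rarely, and the mass is placed where two independent copies of this path meet.

\paragraph{Placing the patches.}
Patches made from one random path may all lie behind a separator that is lighter than $\wtw(G)$ by a factor depending on $h$. We therefore fix a measure $\xi$ that is hard to split, and add patches in rounds until they can send a large flow to $\xi$. To make progress, a round has to increase the value of \emph{all} nearly minimum cuts between the current patches and $\xi$. Lemma~\ref{lem:dominate} finds one separation beyond which these cuts have very little weight, and we build the new patches there. The gain per round does not depend on the congestion allowed to the new patches. We can thus bound the number of rounds first and choose the congestion afterwards.

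The tools are developed in Section~\ref{sec:tools} and combined in Section~\ref{sec:local}. Theorems~\ref{thm:upper} and~\ref{thm:approx} are derived in Section~\ref{sec:global}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. We do not use the structure theorem for graphs excluding a minor. The idea of detecting all sparse cuts by trying the bipartitions of a few terminals appears in the work of Feige and Mahdian \cite{FM}, where the number of terminals grows with the size of the cut.

\section{Preliminaries}

\paragraph{Conventions.}
We write $V$ for $V(G)$, and subgraphs inherit the weights of $G$. Logarithms are binary, and $h\geq3$ is an integer. ``Polynomial time'' means polynomial in $h$ and in the encoding length of the input. Flows and random paths are given by listing the paths in their supports. A patchwork in a subgraph of $G$ is also a patchwork in $G$.

\paragraph{Separations.}
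A \emph{separation} is a pair $(A,B)$ of vertex sets that cover $V$ and such that every edge has both ends in $A$ or both ends in $B$. It \emph{splits} a measure $\xi$ if
\[
w(A\cap B)<\min\{\xi(A),\xi(B)\}.
\]
We use the max-flow min-cut theorem in the following form.

\begin{proposition}[\cite{FF}]\label{prop:mfmc}
For all measures $\mu$ and $\zeta$, the number $\flow(\mu,\zeta)$ is the minimum of
\[
f_{\mu,\zeta}(A,B):=w(A\cap B)+\mu(V\setminus A)+\zeta(V\setminus B)
\]
over all separations $(A,B)$. An optimal flow, and a minimizing separation with $A$ inclusion-wise maximal, can be found in polynomial time. This remains true for rational weights.
\end{proposition}

\paragraph{Embeddings into the line.}
The next result is due to Rabinovich and rests on the decomposition theorem of Klein, Plotkin, and Rao \cite{KPR}. See \cite{FHL} for the formulation with product weights.

\begin{proposition}[\cite{Rab,FHL}]\label{prop:line}
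There is an integer $c_0=h^{\Ocal(1)}$ with the following property. Let $d$ be the shortest-path metric of a connected $K_h$-minor-free graph with positive edge lengths, and let $\mu$ be a measure. Then one can compute in polynomial time a map $\varphi\colon V\to\mathbb R$ such that $|\varphi(u)-\varphi(v)|\leq d(u,v)$ for all $u,v$, and
\[
\sum_{u,v}\mu(u)\mu(v)\,d(u,v)\ \leq\ c_0\sum_{u,v}\mu(u)\mu(v)\,|\varphi(u)-\varphi(v)|.
\]
\end{proposition}

For the rest of the paper, we set $c:=4c_0$ and $p:=1/(2h^4)$.

\paragraph{Smaller measures.}
The usual device of routing through a random intermediate vertex gives the following.

\begin{observation}\label{obs:sub}
If $F$ mixes $\mu$ and $\nu\leq\mu$, then $\nu$ is mixed by a flow whose load at each vertex is at most twice that of $F$.
\end{observation}

\begin{proof}
We may assume that $\nu\neq0$. For all $u\neq v$ and all $x$, send $\nu(u)\nu(v)\mu(x)/(|\nu||\mu|)$ units from $u$ to $x$ and then on to $v$. Each leg with distinct ends is distributed proportionally over the paths of $F$ with those ends. An ordered pair $(a,b)$ of distinct vertices carries at most $\mu(a)\mu(b)/|\mu|$ units as a first leg, and at most as much as a second leg. Finally, shorten the resulting walks to paths.
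\end{proof}

\section{Building patches}\label{sec:tools}

This section contains the three tools used in each round. In Section~\ref{sec:decompose} we break a measure into parts that are either small or easy to mix. In Section~\ref{sec:dominate} we find the region where new patches should go, and in Section~\ref{sec:random} we construct them.

\subsection{Decomposing a measure}\label{sec:decompose}

We start with the approximate max-flow min-cut theorem of Feige, Hajiaghayi, and Lee \cite{FHL}. Since conventions about the ends of paths vary, we include its derivation from Proposition~\ref{prop:line}.

\begin{lemma}\label{lem:gap}
Given a $K_h$-minor-free weighted graph $G$, a measure $\mu$, and $\sigma>0$, one can find in polynomial time either a flow of congestion at most $\sigma$ that mixes $\mu$, or a separation $(A,B)$ with
\[
w(A\cap B)<\frac c\sigma\min\{\mu(A),\mu(B)\}.
\]
\end{lemma}

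\begin{proof}
If two components have positive measure, then there is such a separation with $A\cap B=\emptyset$. So we may assume that $G$ is connected and $\mu\neq0$. If the flow does not exist, then linear programming duality gives positive vertex lengths $\ell$ with
\[
\sigma\sum_v w(v)\ell(v)<\frac1{|\mu|}\sum_{u\neq v}\mu(u)\mu(v)\,d_\ell(u,v).
\]
Here $d_\ell(u,v)$ is the least total length of the vertices of a $u$--$v$ path, ends included. Give each edge $uv$ the length $(\ell(u)+\ell(v))/2$, and let $d$ be the resulting metric. Then $d_\ell(u,v)\leq2d(u,v)$ for $u\neq v$.

Let $\varphi$ be given by Proposition~\ref{prop:line}. For $x\in\mathbb R$, put
\[
A_x=\{v:\varphi(v)-\ell(v)/2\leq x\},\qquad B_x=\{v:\varphi(v)+\ell(v)/2\geq x\}.
\]
The intervals $[\varphi(v)-\ell(v)/2,\varphi(v)+\ell(v)/2]$ of adjacent vertices intersect, so $(A_x,B_x)$ is a separation. We have $\int w(A_x\cap B_x)\,dx=\sum_vw(v)\ell(v)$ and
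\[
\sum_{u,v}\mu(u)\mu(v)|\varphi(u)-\varphi(v)|\leq2\int\mu(A_x)\mu(B_x)\,dx\leq2|\mu|\int\min\{\mu(A_x),\mu(B_x)\}\,dx.
\]
Hence $\sigma\int w(A_x\cap B_x)\,dx<4c_0\int\min\{\mu(A_x),\mu(B_x)\}\,dx$. One of the $\Ocal(|V|)$ distinct separations $(A_x,B_x)$ is therefore as required.
\end{proof}

Applying this lemma repeatedly gives a well-linked decomposition in the style of Chekuri, Khanna, and Shepherd \cite{CKS}.

\begin{lemma}\label{lem:decompose}
Let $G$ be a $K_h$-minor-free weighted graph, let $\sigma,t>0$ and $\lambda\geq0$, and let $\mu$ be a measure with $|\mu|\leq2^\lambda t$. One can find in polynomial time a set $Z$ with $w(Z)\leq\frac c\sigma(\lambda+2)|\mu|$, and a partition of $V\setminus Z$ into \emph{pieces}, such that
\begin{itemize}
\item no edge joins two different pieces, and
\item for each piece $U$ with $\mu(U)\geq t$, we have a flow in $G[U]$ of congestion at most $\sigma$ that mixes $\mu|_U$.
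\end{itemize}
\end{lemma}

\begin{proof}
Begin with $Z=\emptyset$ and the single piece $V$. While some piece $U$ with $\mu(U)\geq t$ has no flow yet, apply Lemma~\ref{lem:gap} to $G[U]$ and $\mu|_U$. If this returns a separation $(A,B)$, then add $A\cap B$ to $Z$ and replace $U$ by $A\setminus B$ and $B\setminus A$, omitting empty sets. Both $A$ and $B$ have positive measure, so the new pieces are proper subsets of $U$. The process thus ends after $\Ocal(|V|)$ steps.

Suppose that $\mu(A\setminus B)\leq\mu(B\setminus A)$. We pay for the step by charging $\frac c\sigma\mu(v)$ to every $v\in A$. Each time a vertex is charged, it enters $Z$ or the measure of its piece is at least halved. The former happens at most once. The latter happens at most $\lambda+1$ times, because pieces of measure less than $t$ are never divided.
\end{proof}

\subsection{Finding a dominating separation}\label{sec:dominate}

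Among the minimum cuts of a network, there is one whose source side contains all other source sides. Nearly minimum cuts have no such property, since their errors accumulate under taking unions. The next lemma is a substitute, and it holds in all graphs.

\begin{lemma}\label{lem:dominate}
Let $\mu$ and $\zeta$ be measures on a weighted graph $G$, let $\rho=\flow(\mu,\zeta)$, and let $0<\alpha<1$. One can find in polynomial time a separation $(A,B)$ with $f_{\mu,\zeta}(A,B)\leq\rho/(1-\alpha)$ such that every separation $(C,D)$ satisfies
\[
f_{\mu,\zeta}(C,D)\ \geq\ \rho+\alpha\Big(w\big((C\cap D)\setminus A\big)+\zeta\big((C\setminus D)\setminus A\big)\Big).
\]
\end{lemma}

\begin{proof}
We call the $2|V|$ numbers $w(v)$ and $\zeta(v)$ the \emph{capacities}. The capacity $w(v)$ occurs in $f_{\mu,\zeta}(C,D)$ when $v\in C\cap D$, and $\zeta(v)$ occurs when $v\in C\setminus D$. In both cases, $v\in C$.

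Go through the capacities in any order, and lower each of them as far as possible subject to two conditions. It must keep at least $1-\alpha$ times its original value, and the minimum in Proposition~\ref{prop:mfmc} must remain $\rho$. To do so, set the capacity to its lower bound, compute the new minimum $\rho'$, and raise the capacity by $\rho-\rho'$.

Let $f'$ be the function obtained from $f_{\mu,\zeta}$ at the end. Its minimum is $\rho$. If a capacity was not lowered all the way, then, right after it was processed, it occurred in the value of a separation of value $\rho$. This separation is still a minimizer of $f'$.

Comparing the contributions of each vertex, we see that
\[
f'(C\cup C',D\cap D')+f'(C\cap C',D\cup D')=f'(C,D)+f'(C',D')
\]
for any two separations $(C,D)$ and $(C',D')$. Let $(A,B)$ be a minimizer of $f'$ with $A$ maximal. By the identity above, $C\subseteq A$ for every minimizer $(C,D)$. Consequently, both capacities of every vertex outside $A$ were multiplied by exactly $1-\alpha$. Together with $f'(C,D)\geq\rho$, this gives the displayed inequality of the lemma. Finally, $(1-\alpha)f_{\mu,\zeta}(A,B)\leq f'(A,B)=\rho$.
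\end{proof}

\subsection{Turning a random path into patches}\label{sec:random}

A random path has \emph{independent ends} if its first and last vertices are independent and identically distributed. The following lemma is a form of the intersection bound of Biswal, Lee, and Rao \cite{BLR}.

\begin{lemma}\label{lem:meet}
Let $P$ be a random path with independent ends in a $K_h$-minor-free graph. Then two independent copies of $P$ share a vertex with probability at least $p$.
\end{lemma}

\begin{proof}
Obtain a graph $K$ by subdividing every edge of $K_h$ twice, and orient its edges arbitrarily. For each $a\in V(K)$, choose independently a vertex $x_a$ distributed as an end of $P$. Then, for each edge $ab$ of $K$, choose independently a path $P_{ab}$ distributed as $P$ conditioned on starting at $x_a$ and ending at $x_b$. The paths assigned to two disjoint edges of $K$ are independent copies of $P$.

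Suppose that disjoint edges always receive disjoint paths. For $i\in V(K_h)$, let $S_i$ be the union of the paths assigned to the edges of $K$ at $i$. The graphs $S_i$ are connected and pairwise disjoint. The path assigned to the middle edge between $i$ and $j$ meets $S_i$ and $S_j$. It avoids all other graphs $S_l$ and the paths of all other middle edges. This yields a $K_h$-minor, which is impossible.

So, in every outcome, two disjoint edges receive intersecting paths. As $K$ has $3\binom h2$ edges, it has at most $2h^4$ pairs of edges, and the union bound completes the proof.
\end{proof}

The next lemma is the core of the construction. The parameter $\sigma$ affects the number of measures, but it does not appear in (ii). Part of the proof is in the spirit of the decomposition method of Pach, Spencer, and T\'oth \cite{PST} for crossing numbers.

\begin{lemma}\label{lem:patches}
Let $G$ be a $K_h$-minor-free weighted graph, and let $s>0$, $b\geq1$, and $0<\sigma\leq1$. Let $P$ be a random path with independent ends such that $\Pr[v\in P]\leq b\,w(v)/s$ for every vertex $v$. Then there are $(hb/\sigma)^{\Ocal(1)}$ measures such that
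\begin{itemize}
\item[(i)] they are mixed by flows whose sum has congestion at most $\sigma$, and
\item[(ii)] their sum $\mu'$ satisfies $\mu'(V\setminus C)\geq ps/8$ for every $C\subseteq V$ with $\Pr[P\text{ meets }C]<p/4$.
\end{itemize}
They can be found in time polynomial in $hb/\sigma$ and the encoding length of the input.
\end{lemma}

\begin{proof}
Let $L\geq2$ be the least power of two such that
\begin{equation}\label{eq:L}
\frac{4bc\,(4\log L+2)}{\sigma L}+\frac2L\ \leq\ \frac p8 .
\end{equation}
Then $L=(hb/\sigma)^{\Ocal(1)}$.

\medskip\noindent\textbf{Step 1: Removing frequently visited vertices.}
Start with $Y=\emptyset$. While some vertex $v$ satisfies $\Pr[v\in P\text{ and }P\text{ avoids }Y]>1/L$, add it to $Y$. Each addition increases $\Pr[P\text{ meets }Y]$ by more than $1/L$, so $|Y|\leq L$.

Suppose that $\Pr[P\text{ meets }Y]\geq p/4$ at the end. For each $v\in Y$, output the measure that puts mass $s$ on $v$. These measures are mixed by empty flows. No set $C$ as in (ii) contains $Y$, so (ii) holds as well. From now on, we assume that $\Pr[P\text{ meets }Y]<p/4$. A path in the support of $P$ is \emph{light} if it avoids $Y$.

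\medskip\noindent\textbf{Step 2: Measuring the intersections.}
For every two light paths $Q,Q'$ that intersect, possibly with $Q=Q'$, fix a common vertex $x(Q,Q')=x(Q',Q)$. Let $P'$ be an independent copy of $P$, and let $\mathcal E$ be the event that $P$ and $P'$ are light and intersect. Define
\[
\pi(v):=\Pr[\mathcal E\text{ holds and }x(P,P')=v].
\]
By Lemma~\ref{lem:meet}, we have $1\geq|\pi|\geq p-2\cdot p/4=p/2$. Also, $\pi(C)\leq\Pr[P\text{ meets }C]$ for every $C\subseteq V$.

Apply Lemma~\ref{lem:decompose} to the measure $s\pi$, with congestion $\sigma$, $t=s/L^4$, and $\lambda=4\log L$. We obtain pieces and a set $Z$ with $w(Z)\leq\frac c\sigma(4\log L+2)s$. Call a piece $U$ \emph{large} if $\pi(U)\geq L^{-4}$, and \emph{small} otherwise. We output the measures $s\pi|_U$ for the large pieces $U$. There are at most $L^4$ of them. Their flows lie in disjoint subgraphs, so (i) holds.

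\medskip\noindent\textbf{Step 3: Bounding the lost mass.}

\begin{claim}\label{claim:loss}
The vertices outside the large pieces have $\pi$-measure at most $p/8$.
\end{claim}

\begin{proof}[Proof of claim]
For a light path $Q$ and a vertex $v$ of $Q$, put
\[
a_Q(v):=\Pr[P'\text{ is light, meets }Q,\text{ and }x(Q,P')=v].
\]
These numbers sum to at most $1$ along $Q$, and each is at most $1/L$ by Step~1. Walk along $Q$ and cut it into vertex-disjoint \emph{segments}, ending a segment as soon as its $a_Q$-sum reaches $1/L$. This gives at most $L+1\leq2L$ segments, each with $a_Q$-sum at most $2/L$. When $\mathcal E$ holds, let $S$ and $S'$ be the segments of $P$ and $P'$ that contain $x(P,P')$.

At most $|V(Q)\cap Z|$ segments of a light path $Q$ meet $Z$. Therefore,
\[
\Pr[\mathcal E\text{ holds and }S\text{ meets }Z]\ \leq\ \frac2L\,\mathbb E\,|V(P)\cap Z|\ \leq\ \frac2L\cdot\frac{b\,w(Z)}s\ \leq\ \frac{2bc\,(4\log L+2)}{\sigma L}.
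\]
By symmetry, the same bound holds for $S'$. If $\mathcal E$ holds and both segments avoid $Z$, then $S\cup S'$ is connected and lies in a single piece.

For a piece $U$, let $q(U)$ be the probability that $\mathcal E$ holds and $S\cup S'$ lies in $U$. Let $r(U)$ be the probability that $P$ is light and has a segment contained in $U$. Then $\sum_Ur(U)\leq2L$. We have $q(U)\leq r(U)^2$ by independence, and $q(U)\leq\pi(U)$ by the definition of $\pi$. Hence $q(U)\leq r(U)\sqrt{\pi(U)}$, and
\[
\sum_{U\text{ small}}q(U)\ \leq\ 2L\cdot L^{-2}=\frac2L.
\]
If $\mathcal E$ holds and $x(P,P')$ is in no large piece, then $S$ meets $Z$, or $S'$ meets $Z$, or $S\cup S'$ lies in a small piece. The claim now follows from \eqref{eq:L}.
\end{proof}

For a set $C$ as in (ii), Claim~\ref{claim:loss} gives
\[
\mu'(V\setminus C)\geq s\Big(|\pi|-\frac p8-\pi(C)\Big)\geq s\Big(\frac p2-\frac p8-\frac p4\Big)=\frac{ps}8. \qedhere
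\]
\end{proof}

\section{From patches to a local theorem}\label{sec:local}

We now show that a given measure can either be split or be used to build a patchwork. Throughout this section, $G$ is a $K_h$-minor-free weighted graph and $\xi\leq w$ is a measure of mass $s>0$. We set
\[
\zeta:=\xi/2,\qquad b:=50(800c+1),\qquad \delta:=\frac p{200\,b},\qquad \sigma:=\frac\delta{12}.
\]
The numbers $b$, $1/\delta$, and $1/\sigma$ are all $h^{\Ocal(1)}$.

\subsection{Increasing the flow}

\begin{lemma}\label{lem:round}
Given a measure $\mu$ with $\flow(\mu,\zeta)<0.45s$, one can find in polynomial time either
\begin{itemize}
\item[(i)] a separation that splits $\xi$, or
\item[(ii)] $h^{\Ocal(1)}$ measures that are mixed by flows of total congestion at most $\sigma$, and whose sum $\mu'$ satisfies $\flow(\mu+\mu',\zeta)\geq\flow(\mu,\zeta)+\delta s$.
\end{itemize}
In case (ii), the encoding length of the measures is polynomial in $h$ and in the encoding length of $G$ and $\xi$, regardless of $\mu$.
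\end{lemma}

\begin{proof}
Write $\rho=\flow(\mu,\zeta)$ and $f=f_{\mu,\zeta}$.

\medskip\noindent\textbf{Step 1: Choosing the region.}
Let $(A,B)$ be given by Lemma~\ref{lem:dominate} with $\alpha=1/25$, and put $z=w(A\cap B)$. Then
\[
z\leq f(A,B)<\tfrac{25}{24}\cdot0.45s<0.47s.
\]
Since $\zeta=\xi/2$ and $\xi\leq w$, every separation $(C,D)$ satisfies
\begin{equation}\label{eq:dom}
f(C,D)-\rho\ \geq\ \frac1{50}\Big(w\big((C\cap D)\setminus A\big)+\xi(C\setminus A)\Big).
\end{equation}
If $(A,B)$ splits $\xi$, we are done. Otherwise, $\xi(A)\leq z$ or $\xi(B)\leq z$. The second option would give $f(A,B)\geq z+(s-z)/2\geq s/2$. Hence $\xi(A)\leq z<0.47s$.

\medskip\noindent\textbf{Step 2: Finding a random path.}
Apply Lemma~\ref{lem:decompose} to $G-A$ and the restriction of $\xi$, with congestion $800c$, $t=s/50$, and $\lambda=6$. We obtain pieces and a set $Z\subseteq V\setminus A$ with $\xi(Z)\leq w(Z)\leq s/100$.

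Suppose that every piece has $\xi$-measure less than $s/50$. We have $\xi(A\cup Z)<0.48s$. Add pieces to $A\cup Z$ one at a time, until the resulting set $A'$ has $\xi(A')\geq0.48s$. Then $\xi(A')<s/2$. Put $S=(A\cap B)\cup Z$ and $B'=(V\setminus A')\cup S$. The pair $(A',B')$ is a separation with $A'\cap B'=S$. As $w(S)<0.48s$ and $\xi(B')>s/2$, it splits $\xi$.

So we may assume that some piece $U\subseteq V\setminus A$ has $\xi(U)\geq s/50$. Let $F$ be its flow. Choose two independent vertices according to $\xi|_U/\xi(U)$. If they are equal, let $P$ consist of this vertex. Otherwise, let $P$ be a path of $F$ from the first to the second, chosen with probability proportional to its value. Then $P$ has independent ends, and every vertex $v$ satisfies
\[
\Pr[v\in P]\ \leq\ \frac{800c\,w(v)+\xi(v)}{\xi(U)}\ \leq\ \frac{b\,w(v)}s .
\]
We output the measures given by Lemma~\ref{lem:patches} for $P$, $s$, $b$, and $\sigma$. They depend on $\mu$ only through the set $A$, which gives the bound on their encoding length.

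\medskip\noindent\textbf{Step 3: Checking all separations.}
Let $(C,D)$ be any separation. By Proposition~\ref{prop:mfmc}, it suffices to show that
\[
f_{\mu+\mu',\zeta}(C,D)=f(C,D)+\mu'(V\setminus C)\ \geq\ \rho+\delta s.
\]
This is clear if $f(C,D)\geq\rho+\delta s$, so assume otherwise. The path $P$ avoids $A$. If it meets $C$, then it starts in $C\setminus A$ or it meets $(C\cap D)\setminus A$. By \eqref{eq:dom} and $b\geq50$,
\[
\Pr[P\text{ meets }C]\ \leq\ \frac{50}s\,\xi(C\setminus A)+\frac bs\,w\big((C\cap D)\setminus A\big)\ \leq\ \frac{50b}s\big(f(C,D)-\rho\big)\ <\ 50b\delta=\frac p4 .
\]
Lemma~\ref{lem:patches} now gives $\mu'(V\setminus C)\geq ps/8\geq\delta s$. Since $f(C,D)\geq\rho$, the proof is complete.
\end{proof}

\subsection{Assembling a patchwork}

\begin{theorem}\label{thm:local}
Given a $K_h$-minor-free weighted graph $G$ and a measure $\xi\leq w$ of mass $s>0$, one can find in time $2^{h^{\Ocal(1)}}N^{\Ocal(1)}$ either
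\begin{itemize}
\item[(i)] a separation that splits $\xi$, or
\item[(ii)] a patchwork of order $3s/10$, with $h^{\Ocal(1)}$ patches and encoding length $(hN)^{\Ocal(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Start with $\mu=0$. While $\flow(\mu,\zeta)<0.45s$, apply Lemma~\ref{lem:round} and add the new measures to $\mu$. We may assume that no round returns a separation. There are at most $0.45/\delta+1\leq1/\delta$ rounds. At the end, $\mu$ is a sum of $h^{\Ocal(1)}$ measures $\mu_i$, which are mixed by flows of total congestion at most $\sigma/\delta=1/12$.

Take a $(\mu,\zeta)$-flow $F$ of value exactly $0.45s$. Let $\eta(v)$ be the total value of its paths starting at $v$. Then $\eta\leq\mu$ and $\eta\leq w$. Put $\nu=\frac23\eta$, so that $|\nu|=3s/10$, and write $\nu$ as a sum of measures $\nu'_i\leq\mu_i$. By Observation~\ref{obs:sub}, these are mixed by flows of total congestion at most $1/6$. Replace each $\nu'_i$ by two copies of $\nu'_i/2$, and give each copy half of the corresponding flow. The resulting measures $\nu_1,\dots,\nu_m$ satisfy (P1) and (P2).

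Test (P3) for all partitions $(I,J)$ of $[m]$. If it always holds, we have outcome (ii). Otherwise, Proposition~\ref{prop:mfmc} gives a partition $(I,J)$ and a separation $(C,D)$ such that $z=w(C\cap D)$ satisfies
\[
z+\nu_I(V\setminus C)+\nu_J(V\setminus D)<\min\{|\nu_I|,|\nu_J|\}.
\]
In particular, $\nu(C)\geq\nu_I(C)>z$ and $\nu(D)\geq\nu_J(D)>z$. Every path of $F$ that starts in $C$ meets $C\cap D$ or ends in $C$. Hence
\[
\tfrac32z<\tfrac32\nu(C)=\eta(C)\leq z+\tfrac12\xi(C),
\]
and so $\xi(C)>z$. In the same way, $\xi(D)>z$. Thus $(C,D)$ splits $\xi$.
\end{proof}

\section{The global theorem}\label{sec:global}

We pass from Theorem~\ref{thm:local} to a tree decomposition by the recursion of Robertson and Seymour \cite{RS13} (see also \cite{Reed}). We pad the boundary of each recursive call with a measure rather than with whole vertices, so that heavy vertices cause no additive loss.

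\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $s=10k/3$. We describe a procedure that receives sets $X\subseteq U\subseteq V$ with $w(X)\leq s$. It returns a patchwork of order $k$, or a rooted tree decomposition of $G[U]$ of weighted width less than $5k$ whose root bag contains $X$. The first call has $U=V$ and $X=\emptyset$.

\paragraph{If $U$ is light.}
If $w(U)\leq s$, return the single bag $U$.

\paragraph{If $U$ is heavy.}
Otherwise, choose a measure $\xi$ of mass $s$ with $w|_X\leq\xi\leq w|_U$, and apply Theorem~\ref{thm:local} to $G[U]$. If it returns a patchwork, then its order is $3s/10=k$ and we stop. So assume that it returns a separation $(A,B)$ of $G[U]$ that splits $\xi$, and put $Z=A\cap B$.

Since $\xi(B)>w(Z)\geq\xi(Z)$, we have $A\neq U$. The set $X_A=(X\setminus B)\cup Z$ satisfies
\[
w(X_A)\leq\xi(U\setminus B)+w(Z)<\xi(U\setminus B)+\xi(B)=s.
\]
Symmetric statements hold for $B$ and $X_B=(X\setminus A)\cup Z$. We call the procedure on $X_A\subseteq A$ and on $X_B\subseteq B$. If neither call returns a patchwork, we join the two roots to a new root with bag $X\cup Z$. This is a tree decomposition of $G[U]$. From $2w(Z)<\xi(A)+\xi(B)=s+\xi(Z)$ we obtain
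\[
w(X\cup Z)\ \leq\ \xi(U\setminus Z)+w(Z)\ <\ s-\xi(Z)+\frac{s+\xi(Z)}2\ \leq\ \frac{3s}2=5k.
\]

\paragraph{Running time.}
The recursion has depth at most $|V|$. Among the calls at any one depth, the sets $U\setminus X$ are pairwise disjoint, and they are non-empty whenever $w(U)>s$. So there are $\Ocal(|V|^2)$ calls.

For the last assertion of the theorem, take $k=\wtw(G)/5$. The first outcome is then impossible.
\end{proof}

The next proof uses Theorem~\ref{thm:lower}, which is established independently in Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For an integer $t\geq0$, consider the algorithm of Theorem~\ref{thm:upper} with $k=4t+1/5$. Since weights are integers, a returned decomposition has weighted width at most $20t$. By Theorem~\ref{thm:lower}, a returned patchwork shows that $\wtw(G)\geq t+1$. Thus the algorithm returns a patchwork for $t=0$ and a decomposition for $t=w(V)$. By binary search, we find $t\geq1$ such that it returns a patchwork for $t-1$ and a decomposition for $t$. This decomposition has weighted width at most $20t\leq20\cdot\wtw(G)$.
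\end{proof}

\section{The lower bound}\label{sec:lower}

It remains to prove that patchworks are obstructions. We do this in Section~\ref{sec:sound}. In Section~\ref{sec:number} we show that the number of patches has to grow with $h$.

\subsection{Finding a heavy bag}\label{sec:sound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\nu_1,\dots,\nu_m$ be a patchwork of order $k$, with flows $F_1,\dots,F_m$ as in (P2). Say that a set $X$ \emph{holds} the patch $\nu_i$ if $\nu_i(X)>|\nu_i|/2$. Disjoint sets cannot hold the same patch.

Consider any tree decomposition of $G$. For an edge $tt'$ of its tree, let $V_{t,t'}$ be the set of vertices that occur only in bags on the side of $t'$. Direct the edge towards $t'$ if the patches held by $V_{t,t'}$ have total mass more than $k/2$. No edge receives both directions, so some node $t$ has no outgoing edge. Let $Z$ be its bag. Each component of $G-Z$ lies in some set $V_{t,t'}$, and so the patches it holds have total mass at most $k/2$.

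Put two patches in the same class if the same component of $G-Z$ holds both. A patch held by no component forms a class of its own. By (P1) and the choice of $Z$, every class has mass at most $k/2$. Hence there is a partition $(I,J)$ of $[m]$ that divides no class and has $|\nu_I|,|\nu_J|\geq k/3$. Indeed, if some class has mass at least $k/3$, take it as $I$. Otherwise, add classes to $I$ until its mass reaches $k/3$.

Let $R_i$ be the union of the components of $G-Z$ that do not hold $\nu_i$. For $u\in R_i$, at least half of the mass of $\nu_i$ lies outside the component of $u$. So the paths of $F_i$ that start at $u$ and meet $Z$ have total value at least $\nu_i(u)/2$. By (P2),
\[
\sum_{i\in[m]}\nu_i(R_i)\ \leq\ 2\cdot\frac{w(Z)}6=\frac{w(Z)}3 .
\]

By (P3), there is a $(\nu_I,\nu_J)$-flow of value at least $k/3$. Its paths that meet $Z$ have total value at most $w(Z)$. Every other path lies in a component $K$ of $G-Z$. This component holds no patch indexed by $I$, or none indexed by $J$. The paths inside $K$ therefore have total value at most
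\[
\min\{\nu_I(K),\nu_J(K)\}\ \leq\ \sum_{i\in[m]}\nu_i(K\cap R_i).
\]
Summing over all components gives $k/3\leq w(Z)+w(Z)/3$, that is, $w(Z)\geq k/4$.
\end{proof}

\subsection{Counting the patches}\label{sec:number}

Cubic expanders have linear treewidth, which we use in the following form.

\begin{proposition}[\cite{Bol,GM}]\label{prop:expander}
There is $\beta>0$ such that, for every sufficiently large even $n$, some cubic graph on $n$ vertices has treewidth at least $\beta n$.
\end{proposition}

\begin{theorem}\label{thm:number}
For every $C\geq1$ there is $\gamma>0$ such that the following holds for all sufficiently large $h$. There is a $K_h$-minor-free graph $G$ with unit weights in which every patchwork of order at least $\wtw(G)/C$ has at least $\gamma h^2$ patches.
\end{theorem}

\begin{proof}
Choose an even $n$ with $h^2/5\leq n\leq h^2/4$, and let $G$ be given by Proposition~\ref{prop:expander}. It has fewer than $\binom h2$ edges, so it has no $K_h$-minor. Consider a patchwork of order $k\geq\beta n/C$, and put $r=\lceil C/\beta\rceil$.

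A ball of radius $r$ in $G$ has fewer than $3\cdot2^r$ vertices. By (P1), each vertex carries mass at most $1$. Suppose that $|\nu_i|\geq6\cdot2^r$. Then, for every vertex $u$, at least half of the mass of $\nu_i$ is at distance more than $r$ from $u$. So the loads of a flow that mixes $\nu_i$ sum to at least $r|\nu_i|/2$. The loads in (P2) sum to at most $n/6$, and hence such patches have total mass at most $n/(3r)\leq k/3$.

The remaining patches have total mass at least $2k/3$. There are thus at least $k/(9\cdot2^r)$ of them, and we may take $\gamma=\beta/(45\cdot2^rC)$.
\end{proof}

\section{Conclusion and open problems}

We have shown that, in graphs excluding a minor, large weighted treewidth is witnessed up to an absolute factor by a bounded number of measures and the flows among them. The excluded minor affects only the number of these measures. It enters the proof in two places, namely Proposition~\ref{prop:line} and Lemma~\ref{lem:meet}.

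We did not optimize the constants $4$ and $5$. It would be interesting to know whether, for every $\varepsilon>0$, a similar obstruction with a number of patches depending only on $h$ and $\varepsilon$ determines weighted treewidth up to a factor $1+\varepsilon$. We expect that flows among three groups of patches would be needed for this.

Our upper bound on the number of patches is a polynomial in $h$ of high degree, while Theorem~\ref{thm:number} gives only $\Omega(h^2)$. For graphs of Euler genus $g$, do $\Ocal(g+1)$ patches suffice?

\begin{thebibliography}{99}

\bibitem{BLR} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57(3), 2010.

\bibitem{Bol} B.~Bollob\'as. The isoperimetric number of random regular graphs. \emph{European J. Combin.} 9, 1988.

\bibitem{CKS} C.~Chekuri, S.~Khanna, and F.~B. Shepherd. Multicommodity flow, well-linked terminals, and routing problems. In \emph{STOC}, 2005.

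\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28, 2008.

\bibitem{FHL} U.~Feige, M.~Hajiaghayi, and J.~R. Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38(2), 2008.

\bibitem{FM} U.~Feige and M.~Mahdian. Finding small balanced separators. In \emph{STOC}, 2006.

\bibitem{FF} L.~R. Ford and D.~R. Fulkerson. \emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{GSTW} M.~Gorsky, G.~Stamoulis, D.~M. Thilikos, and S.~Wiederrecht. Catching rats in $H$-minor-free graphs. In \emph{SODA}, 2026.

\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B} 99, 2009.

\bibitem{KPR} P.~Klein, S.~A. Plotkin, and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{STOC}, 1993.

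\bibitem{MPW} D.~Marx, Micha{\l} Pilipczuk, and K.~W\k{e}grzycki. Weighted treewidth on minor-free graphs: combinatorics and approximation. arXiv:2612.17200, 2026.

\bibitem{PST} J.~Pach, J.~Spencer, and G.~T\'oth. New bounds on crossing numbers. \emph{Discrete Comput. Geom.} 24, 2000.

\bibitem{Rab} Y.~Rabinovich. On average distortion of embedding metrics into the line. \emph{Discrete Comput. Geom.} 39, 2008.

\bibitem{Reed} B.~A. Reed. Tree width and tangles: a new connectivity measure and some applications. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1997.

\bibitem{RS5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41, 1986.

\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.

\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58, 1993.

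\end{thebibliography}

\end{document}
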